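\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\cleq}{\preccurlyeq}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\mn}[1]{[\![#1]\!]}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inc}{\mathrm{in}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title{Non-uniqueness for the point source inverse problem\\
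for potentials without bound states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the far field of one point source, known in all directions and at all
frequencies, does not determine a real, bounded, exponentially decaying potential on
$\R^3$, even when there is no bound state and no zero energy resonance. So Levinson's
uniqueness theorem fails without spherical symmetry. Two weak mirrors reverse the
orientation of the linearized problem, and a degree argument then gives the examples.
\end{abstract}

\section{Introduction}

Suppose $q(x)$ is a real valued, bounded, exponentially decaying function on $\R^3$.
We write $x=r\omega$, with $r=|x|$ and $\omega$ on the unit sphere $\Sph$. We call $q$
\emph{subcritical} if, for some $c>0$,
\begin{equation}\label{eq:sub}
\int |\nabla f|^2+qf^2 \ \geq\ c\int|\nabla f|^2,\qquad f\in C_c^\infty(\R^3).
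\end{equation}
Then $-\Delta+q$ has no bound state and no zero energy resonance. Let $U(t,x)$ solve
the IVP
\begin{equation}\label{eq:U}
(\Box+q)U=\delta(t,x),\qquad U=0\ \text{ for } t<0 .
\end{equation}
Its Fourier transform $u(x,k)=\int e^{ikt}U\,dt$ is the outgoing solution of
$(-\Delta+q-k^2)u=\delta$, and
\[
u(r\omega,k)=\frac{e^{ikr}}{4\pi r}\,\bigl(u_\infty(\omega,k)+o(1)\bigr),
\qquad r\to\infty .
\]
We are interested in the injectivity of the forward map
\[
\cF:\ q\ \to\ u_\infty|_{\Sph\times\R}.
\]
The data and the unknown each depend on three parameters, so the problem is formally
determined. We begin with what is known about it.

If $q$ is radial then $u_\infty$ is the reciprocal of the Jost function of the half line
problem. Levinson \cite{Le} proved that a radial potential without bound states is
determined by the phase of this function. With bound states uniqueness fails, as shown by
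Bargmann \cite{Ba} and by Jost and Kohn \cite{JK}, because the norming constants are free.
So the natural conjecture is that $\cF$ is injective on rapidly decaying subcritical
potentials.

For compactly supported $q$, knowing $\cF(q)$ is the same as knowing $U$ for all time on a
sphere enclosing the support. Uniqueness from the trace of $U$ on such a sphere is the
long-standing \emph{Point Source Problem}; see \cite{RS}. Uniqueness holds if one of the
two potentials is small; see Rakesh and Sacks \cite{RSa} and the references there. That
article also treats reflection data, for potentials whose difference has controlled
angular derivatives. Rakesh and Salo \cite{RS} proved uniqueness for large potentials when
the response to an incoming spherical wave is given as well. For recent work with a single
source location see \cite{KLN}. If the source may be fired at arbitrary times, there are
stability results for potentials which are compactly supported in space and time, due to
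Krishnan, Rakesh and Senapati \cite{KRS} for plane waves and to Filippas and Oksanen
\cite{FO} for spherical waves. These do not apply to time independent potentials.

We show that the conjecture is false: $\cF$ is not injective on exponentially decaying
subcritical potentials. It is not even locally injective near a certain smooth compactly
supported subcritical potential.

We need some definitions. Put $\cC=\{t\geq r\}$ and $U_0=\delta(t-r)/4\pi r$, and let $H$
be the Heaviside function. For a function $f(t,x)$ we write
\[
f^\pm=\tfrac12(f_t\mp f_r),\qquad \nabla' f=r^{-1}\nabla_\omega f .
\]
A \emph{free wave} is a finite energy solution of $\Box v=0$. Its outgoing and incoming
profiles $v_\out(s,\omega)$ and $v_\inc(s,\omega)$ are the limits, as $r\to\infty$, of
$(rv)^+$ on $t=s+r$ and of $(rv)^-$ on $t=s-r$. Either profile determines $v$, and the
energy of $v$ is $2\|v_\out\|_{L^2}^2=2\|v_\inc\|_{L^2}^2$; see \cite{Fr}. For a function
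$a(s,\omega)$ we write $a'=\pa_sa$. The free wave with incoming profile $a'$ is
\[
W[a](t,x)=\frac1{2\pi}\int_\Sph a'(t+x\cdot\theta,\theta)\,d\theta .
\]
If $a(s,\cdot)$ is a spherical harmonic of degree $l$ and $P_l$ is the Legendre
polynomial, the Funk--Hecke formula and an integration by parts give
\begin{equation}\label{eq:FH}
rW[a]=a(t+r,\omega)-a(t-r,-\omega)-\int_{-1}^1P_l'(c)\,a(t+cr,\omega)\,dc,
\qquad \int_{-1}^1|P_l'|\leq 2l .
\end{equation}
Suppose $a$ and all its derivatives are $O(e^{-|s|})$. Summing over $l$, and integrating
by parts once more for the derivatives, we see that
$\cR=rW[a]-a(t+r,\omega)+a(t-r,-\omega)$ and its angular derivatives satisfy
\begin{equation}\label{eq:rem}
r^{-1}|\cR|+|\nabla_{t,x}\cR|\ \cleq\ r^{-1}e^{-||t|-r|}+r^{-2}e^{-(|t|-r)_+},
\qquad r\geq1 .
\end{equation}
Here $\cleq$ denotes an inequality up to a constant factor.

Given a real $\gamma\in C_c^\infty(\R^3\setminus0)$, define, on $r>0$,
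\[
\phi=e^{\gamma/2},\qquad q_\gamma=\frac{\Delta(\phi/r)}{\phi/r},\qquad
\cL=\pa_t^2-\pa_r^2-r^{-2}\Delta_\omega-\nabla\gamma\cdot\nabla .
\]
Then $q_\gamma\in C_c^\infty(\R^3\setminus 0)$ and
$(\Box+q_\gamma)(\phi\zeta/r)=(\phi/r)\cL\zeta$. Let $\cH=r\dot H^1(\R^3)$, with
\[
\|Z\|_\cH^2=\int|\nabla Z|^2\,dr\,d\omega=\int|\nabla(Z/r)|^2\,dx .
\]
For $f=\phi Z/r$ the left side of \eqref{eq:sub} is
$\int e^\gamma|\nabla Z|^2dr\,d\omega$, so \emph{every $q_\gamma$ is subcritical}.

We call $\zeta$ a \emph{wave} if $\phi\zeta/r$ is a finite energy solution of
$(\Box+q_\gamma)v=0$ on $\R\times\R^3$. Its energy
$E(\zeta)=\int e^\gamma|\nabla_{t,x}\zeta|^2dr\,d\omega$ is conserved. The characteristic
Cauchy problem with finite energy data on a Lipschitz graph is well posed \cite{Ho}. So,
for compactly supported $Z\in\cH$ and large $T$, there is a unique wave $\zeta_Z$ which
equals $Z$ on $\{t=r\leq T\}$ and has zero Cauchy data on $\{t=T\leq r\}$. It vanishes on
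$T\leq t\leq r$, and $E(\zeta_Z)=\int e^\gamma|\nabla Z|^2dr\,d\omega$. We extend
$Z\to\zeta_Z$ to $\cH$ by continuity.

If $\psi(t,x)$ is a finite measure in $t$ for each $x$, we define
\[
\langle\psi,\zeta\rangle(x)=\int\psi\,\zeta\,dt,\qquad
\mn{\psi}=\sup_{E(\zeta)=1}\|\langle\psi,\zeta\rangle\|_\cH ,
\]
where the supremum is over the dense set of waves with smooth compactly supported data.
For $q=q_\gamma$ we write the solution of \eqref{eq:U} as $U=\phi\psi/4\pi r$ and define
\[
MZ=\langle\psi,\zeta_Z\rangle,\qquad
\psi_\infty(s,\omega)=\lim_{r\to\infty}\psi(r+s,r\omega)-\delta(s).
\]
We will see that $M$ is, up to factors of $\phi$, the adjoint of the linearized problem.
If $\gamma=0$ then $M=I$.

Our $\gamma$ consists of two thin mirrors. Let $\Omega_1,\Omega_2\subset\Sph$ be open sets
such that $\pm\Omega_1,\pm\Omega_2$ have pairwise disjoint closures which miss $e_3$, and
let $\beta_j(z,\omega)\in C_c^\infty(\R\times\Omega_j)$ be real. For small $\ep>0$ and
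large $R$ put
\[
\ep_1=\ep^5,\quad \ep_2=\ep,\quad L=\ep^{-6},\quad A_1=A=Le_3,\quad A_2=0,\quad
T_j=2R-|A_j|,
\]
\begin{equation}\label{eq:gamma}
r_j(\omega)=\tfrac12(T_j+A_j\cdot\omega),\qquad
\gamma=\sum_{j=1}^2\ep_j\,\beta_j(r-r_j(\omega),\omega).
\end{equation}
Mirror $j$ is close to a sphere centered at $A_j/2$, and it focuses the wave from the
source on the point $A_j$ at time $T_j$. We always let $R\to\infty$ first. The symbols
$o(1)$ and $O(R^{-k})$ refer to this limit, with $\ep$ fixed. The constants in $O(\ep^k)$
are independent of $\ep$ and $R$, once $R$ is large.

Along each ray the reflection is one dimensional. Let $y(t,z,\omega)$ solve
\begin{equation}\label{eq:1D}
(\pa_t^2-\pa_z^2-\ep_j\beta_j'\pa_z)\bigl(H(t-z)+y\bigr)=0,\qquad y=0\ \text{ for }t\ll0 .
\end{equation}
We check in Subsection \ref{sec:mirror} that $y$ vanishes for $t<z$ and is smooth on
$t\geq z$, where, with all derivatives,
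\begin{equation}\label{eq:y}
y=-\tfrac12\ep_j\,\beta_j\bigl(\tfrac{t+z}2,\omega\bigr)+O\bigl(\ep_j^2e^{-|t-|z||}\bigr).
\end{equation}
To the left of $\supp\beta_j$ we have $y=a_j(t+z,\omega)$ for a smooth $a_j$. To the right,
$y$ depends only on $t-z$ and $\omega$. Let $\eta$ be a fixed smooth function of $(t-r)/R$
which is $0$ for $t-r\leq R/2$ and $1$ for $t-r\geq R$. Define
\[
y_j=y(t-r_j,r-r_j,\omega),\qquad W_j=W[a_j](t-T_j,x-A_j),\qquad
Y_j=(1-\eta)\,y_j+\eta\,rW_j .
\]

We need two results about the forward problem.

\begin{prop}[The two mirror solution]\label{prop:mirror}
Suppose $\gamma$ is given by \eqref{eq:gamma} and $\ep$ is small. Then
\[
\psi=\delta(t-r)+\pa_tY_1+\pa_tY_2+\psi_0,\qquad \mn{\psi_0}=O(R^{-1/2}),
\]
and the contribution of $\psi_0$ to $\psi_\infty$ is $O(R^{-1/2})$ in
$L^1_sL^\infty_\omega$. The estimates are uniform when the $\beta_j$ are replaced by
$\sigma\beta_j$, $0\leq\sigma\leq1$.
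\end{prop}

For small $\lambda>0$ let $\mu(t)=(1+\lambda t)^2e^{\lambda t}$, so that
$\mu(t+s)\leq\mu(t)\mu(s)$ for $t,s\geq0$. For $Q(x)$, and for functions $w,h$ on $\cC$,
put
\begin{gather*}
\|Q\|_X^2=\int\mu(r)^2|\nabla Q|^2dr\,d\omega,\qquad
\|w\|_\cC=\|\mu(t)(w,\nabla_{t,x}w)\|_{L^2(\cC)},\\
\|h\|_\out=\sup_x\,(1+r)\,\|\mu(t-r)h(t,x)\|_{L^2_t}.
\end{gather*}
Let $X$ be the completion of $C_c^\infty(\R^3\setminus0)$ in the first norm. We write
$\Gamma^i$ for any product of $i$ fields chosen from $t\pa_t+r\pa_r$ and the rotations;
these fields are tangent to $t=r$. The retarded and advanced inverses of $\Box+q$ are
$G_q^+$ and $G_q^-$. Functions on $\cC$ are extended by zero.

\begin{prop}[The outgoing solutions]\label{prop:out}
Fix $\gamma$, and let $q=q_{\sigma\gamma}$ and $U^s=U-U_0$. There is a $c_0>0$ such that
the following hold for $0<\lambda<c_0/3$, uniformly in $0\leq\sigma\leq1$.
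\begin{enumerate}
\item[(a)] $\|G_q^+(w\,\pa_rQ)\|_\out\cleq\|Q\|_X\|w\|_\cC$.
\item[(b)] Each $\Gamma^iU^s$ is bounded and has finite norm $\|\cdot\|_\out$. The function
$4\pi rU^s(r+\cdot,x)$, with values in $L^2(\mu^2ds)$, is continuous in $x$ and tends to
$\psi_\infty(\cdot,\omega)$ as $r\to\infty$, uniformly in $\omega$. Further,
$\int e^{c_0s}\|\psi_\infty(s,\cdot)\|_{C^1}\,ds\cleq1$.
\end{enumerate}
\end{prop}

Our main result is the following.

\begin{theorem}[Non-uniqueness without bound states]\label{thm:main}
For every integer $m\geq0$ there are a subcritical $q_*\in C_c^\infty(\R^3\setminus0)$ and
real subcritical potentials $q_n^+\neq q_n^-$ in $C^m(\R^3\setminus0)$, $n=1,2,\dots$,
such that
\[
\cF(q_n^+)=\cF(q_n^-),\qquad
\lim_{n\to\infty}\ \sum_{|\alpha|\leq m}\ \sup_{x\neq0}\
e^{|x|}\,|x|^{|\alpha|}\,|\pa^\alpha(q_n^\pm-q_*)(x)|=0 .
\]
\end{theorem}

By scaling, $e^{|x|}$ may be replaced by $e^{N|x|}$ for any $N$. The theorem follows from a
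result about the linearization. Let $\|\cdot\|_\ess$ denote the distance to the compact
operators. An invertible operator $T$ on a real Hilbert space, with $\|T-I\|_\ess<1$, has
finitely many negative eigenvalues. We put $\sgn T=(-1)^n$, where $n$ is the sum of their
algebraic multiplicities. This sign is constant on continuous paths of such operators.

\begin{theorem}[Reversal of orientation]\label{thm:sign}
One may choose $\Omega_j,\beta_j,\ep,R$ in \eqref{eq:gamma} so that $|\gamma|\leq1/10$, $M$
is invertible on $\cH$, $\|M-I\|_\ess\leq1/10$ and
\[
\sgn M=-1 .
\]
Further, for each of the potentials $q_{\sigma\gamma}$, $0\leq\sigma\leq1$,
\begin{equation}\label{eq:kappa}
\int_0^\infty\|\psi_\infty(s,\cdot)f\|_{L^2(\Sph)}\,ds\leq\tfrac1{10}\|f\|_{L^2(\Sph)},
\qquad f\in L^2(\Sph).
\end{equation}
\end{theorem}

The mechanism is a feedback loop. The wave focused by the first mirror is, near $A$,
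stronger than the direct wave by the factor $\ep_1L$. So a change of $q$ near $A$ produces
a strong late echo, which can be cancelled by a change of $q$ on the second mirror. That
change alters the transmitted wave, with a factor $\ep_2$, and this can be cancelled by a
change of $q$ near $A$. Both mirrors are weak, but the gain $\ep_1\ep_2L$ around the loop
is not small.

The result has two limitations. The potentials $q_n^\pm$ are not shown to be compactly
supported, so we do not settle the Point Source Problem for compactly supported
potentials. Also, they are bounded at the source point but need not be smooth there.

Proposition \ref{prop:carl} below is the version, for a cone, of the Carleman estimate with
weight $t$ in \cite{KRS}. The device of estimating on each wave front and then integrating
over the delay, which we use in Proposition \ref{prop:flux}, is also from \cite{KRS}. The
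passage from a change of sign to non-trivial solutions is Krasnosel'skii's bifurcation
principle, in its form for set contractions \cite{Nu,Th}.

\section{Proof of Theorem \ref{thm:main}}

Fix the $\gamma$ of Theorem \ref{thm:sign} and let $q=q_{\sigma\gamma}$. We suppress
$\sigma$, and all estimates are uniform in $\sigma\in[0,1]$. Let $X'$ be the Hilbert space
of real $Q$ with $\Gamma^iQ\in X$ for $i\leq m+3$. We look for a pair $q\pm p$ with
$p=\pa_rQ$ and $Q$ small in $X'$.

\medskip\noindent\underline{An equation for $Q$.}

Consider the system, for $w,h$ on $\cC$,
\begin{gather}
w=-G_q^-(pU^s+ph),\qquad h=-G_q^+(pw),\label{eq:sys}\\
Q=-8\pi\,rw|_{t=r}.\label{eq:trace}
\end{gather}
When $w$ is extended by zero, its jump contributes $8\pi\,\pa_r(rw|_{t=r})\,U_0$ to
$\Box w$. So \eqref{eq:sys} and \eqref{eq:trace} give, on $\R\times\R^3$,
\[
(\Box+q)w=-p(U+h),\qquad(\Box+q)h=-pw,
\]
and hence
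\begin{equation}\label{eq:pm}
(\Box+q\pm p)(U+h\pm w)=\delta(t,x).
\end{equation}
The two solutions differ by $2w$. If $\|w\|_\cC<\infty$ then, for each real $k$, the
Fourier transform of $w$ is in $L^2(\R^3)$, so its far field is zero. Hence it is enough to
find small non-zero solutions $Q$ and to prove pointwise bounds for $p$.

From the definitions,
\begin{equation}\label{eq:ph}
\|\mu(t)\,ph\|_{L^2(\cC)}\leq\|Q\|_X\,\sup_x\,r\|\mu(t-r)h\|_{L^2_t}.
\end{equation}
The rotations commute with $\Box$, and $\Box(t\pa_t+r\pa_r)=(t\pa_t+r\pa_r+2)\Box$. So
commuting $\Gamma^i$ with $G_q^\pm$ only produces terms with fewer fields. Therefore
\eqref{eq:ph} and Propositions \ref{prop:out}(a) and \ref{prop:carl}(a) also hold with up
to $m+3$ fields in each norm. For small $Q\in X'$ we can then solve \eqref{eq:sys} by a
Neumann series, and \eqref{eq:trace} becomes
\begin{equation}\label{eq:Q}
Q+KQ+K_3(Q)=0,\qquad KQ=-8\pi\,r\,G_q^-(pU^s)|_{t=r}.
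\end{equation}
Here $K_3$ is analytic near $0$ in $X'$ and vanishes to third order. By the resolvent
identity, $K$ and $K_3$ are continuous in $\sigma$, uniformly on a small ball. For
$\sigma=0$ we have $K=0$.

\medskip\noindent\underline{The essential norm of $K$.}

We claim $\|K\|_\ess\leq1/5$ on $X$ if $\lambda$ is small. Let $\chi(r)$ be a smooth
function with values in $[0,1]$, equal to $0$ on a ball containing $\supp\gamma$ and to $1$
for large $r$. Write
\[
U^s=\frac{\chi(r)\,\psi_\infty(t-r,\omega)}{4\pi r}+h_0 .
\]
By Proposition \ref{prop:out}(b), $h_0$ is a limit, in the norm on the right of
\eqref{eq:ph}, of smooth functions compactly supported in $\{t>r>0\}$. If $h_0$ is such a
function, then $ph_0$ is smooth in $t$ with values in $L^2$, so $G_q^-(ph_0)$ is smooth in
$t$ with values in $H^2_{\rm loc}$. Its trace on $t=r$ is in $H^2$ and has fixed compact
support. So $h_0$ contributes a compact operator to $K$.

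In the remaining source we may replace $\chi\pa_rQ$ by $\pa_r(\chi Q)$, at the cost of
another compact operator. For $Q\in C_c^\infty(\R^3\setminus0)$ the source is then
\[
\int_0^\infty(\pa_rZ_s)\,U_0(t-s,x)\,ds,\qquad Z_s=\chi\,\psi_\infty(s,\cdot)\,Q .
\]
By the jump formula above, $-8\pi rG_q^-$ applied to the integrand is
$\phi\,\zeta_{Z_s}(t-s,x)$, cut off to $t<r+s$. Let $K'Q$ be the integral in $s$ of its
trace on $t=r$. Proposition \ref{prop:carl}(b) gives, in the norm of $L^2(dr\,d\omega)$,
\[
\|\mu\phi\nabla(K'Q/\phi)\|\leq\int\mu(s)\,\|\mu\nabla Z_s\|\,ds
\leq\int\mu(s)\,\|\psi_\infty(s,\cdot)\,\mu\nabla Q\|\,ds+C\|\mu Q/(1+r)\| .
\]
By \eqref{eq:kappa} and Proposition \ref{prop:out}(b), the last integral is at most
$\frac15\|Q\|_X$ for small $\lambda$. Since $\lambda\|\mu Q\|\leq\|\mu\pa_rQ\|$, the last
term is a compact seminorm on $X$. The left side differs from $\|K'Q\|_X$ by a compact
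seminorm. This proves the claim, and we now fix $\lambda$.

The $X$ norm of $\Gamma^iKQ-K\Gamma^iQ$ is bounded by the norms of the $\Gamma^jQ$ with
$j<i$. So, if we use the norm $\sum\tau^{i}\|\Gamma^iQ\|_X^2$ with $\tau$ small, then
$\|K\|_\ess\leq1/2$ on $X'$.

\medskip\noindent\underline{The sign of $I+K$ for $\sigma=1$.}

The pairing $(Q,Z)=\int Z\,\pa_rQ\,dr\,d\omega$ is bounded on $X'\times\cH$, as one sees by
integrating by parts. It is non-degenerate in each variable, so it embeds $X'$ densely in
$\cH^*$. The function $G_q^-(pU^s)$, restricted to $\cC$ and extended by zero, decays
exponentially, and $\Box+q$ maps it to $pU^s-\pa_r(KQ)\,U_0$. So this distribution
annihilates $v=\phi\zeta_Z/r$. Adding $\int pU_0v$ to both sides we obtain
\[
\bigl((I+K)Q,\ \phi Z\bigr)=\bigl(Q,\ \phi^2MZ\bigr).
\]
Hence $I+K$ is the restriction to $X'$ of $T=(\phi^2M\phi^{-1})^*$. Multiplication by
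$f\in C_c^\infty(\R^3)$ has essential norm at most $\sup|f|$ on $\cH$. So the path
$\phi^{2\tau}M\phi^{-\tau}$, $0\leq\tau\leq1$, shows that $\sgn T=\sgn M=-1$.

For $c\geq0$ and $n\geq1$, the operator $(T+c)^n$ is Fredholm of index zero on both $X'$
and $\cH^*$. Its kernel on $X'$ is contained in its kernel on $\cH^*$. By density, its
cokernel on $\cH^*$ is no larger than its cokernel on $X'$. So the two kernels are equal.
Hence $I+K$ is invertible on $X'$ and $\sgn(I+K)=-1$.

\medskip\noindent\underline{The degree argument.}

On a small ball in $X'$, the map $K+K_3$ is the sum of a compact map and a strict
contraction. So the left side of \eqref{eq:Q} has a degree, which is invariant under
homotopies with no zero on the boundary \cite{Nu}. If $I+K$ is invertible, the degree on
small balls is $\sgn(I+K)$. Indeed, one may remove $K_3$, write $I+K=(I+B)(I+B')$ with
$\|B\|<1$ and $B'$ compact, deform $B$ to $0$, and use the Leray--Schauder formula.

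The degree is therefore $1$ for $\sigma=0$ and $-1$ for $\sigma=1$. So every small sphere in
$X'$ contains a solution of \eqref{eq:Q} for some $\sigma$. We obtain solutions
$Q_n\neq0$, with $Q_n\to0$ in $X'$ and $\sigma_n\to\sigma_*$.

\medskip\noindent\underline{Pointwise bounds.}

The bounds in this step are all $O(\|Q\|_{X'})$, and $i\leq m+1$. Sobolev's inequality on
dyadic shells gives
\begin{equation}\label{eq:pdecay}
|\Gamma^ip|\cleq r^{-1/2}e^{-\lambda r/2}.
\end{equation}
It remains to remove the factor $r^{-1/2}$. Put $f^*(x)=\sup_t|f(t,x)|$. Since
$\|\Gamma^iw\|_\cC$ is finite, $(\Gamma^iw)^*\in L^2$. By \eqref{eq:pdecay} and Hardy's
inequality, $\Gamma^i(pw)\in L^1_tL^2_x$. So $\Gamma^ih$ has bounded energy, and since
$\|\Gamma^ih\|_\out$ is finite we get $(\Gamma^ih)^*\in L^2_{\rm loc}$.

Kirchhoff's formula gives $(G_0^\pm f)^*\leq|x|^{-1}*f^*$. Applied to $h=-G_0^+(pw+qh)$,
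this shows that $(\Gamma^ih)^*\cleq1+r^{-1/4}$. So in $w=-G_0^-(pU^s+ph+qw)$ the source
$f$ has $(\Gamma^if)^*\in L^1\cap L^2$, and $\Gamma^iw$ is bounded. Since
$p=-8\pi(r\pa_r+1)(w|_{t=r})$, we conclude that
\[
|\Gamma^ip|\cleq e^{-\lambda r/2}\|Q\|_{X'},\qquad i\leq m .
\]
By Hardy's inequality, $q_n^\pm=q_{\sigma_n\gamma}\pm\pa_rQ_n$ are subcritical for large
$n$. They are distinct, and they have the same far field by \eqref{eq:pm}. A dilation turns
$e^{-\lambda r/2}$ into $e^{-r}$, and the theorem follows. \qed

\section{Proof of Theorem \ref{thm:sign}}

We reduce $\sgn M$ to the sign of an explicit operator which does not depend on $\ep$ or
$R$. Then we choose the $\beta_j$.

\medskip\noindent\underline{Proof of \eqref{eq:kappa}.}

By Proposition \ref{prop:mirror}, \eqref{eq:y} and \eqref{eq:rem}, apart from a term which
is $o(1)$ in $L^1_sL^\infty_\omega$,
\[
|\psi_\infty(s,\omega)|\cleq\ep e^{-s}+\sum_j\ep_j\,e^{-|s-2r_j(-\omega)|}.
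\]
For $b(s,\omega)\geq0$, the Cauchy--Schwarz inequality gives
\[
\int\|b(s,\cdot)f\|\,ds\leq\Bigl(\int\sup_\omega b\,ds\Bigr)^{1/2}
\Bigl(\sup_\omega\int b\,ds\Bigr)^{1/2}\|f\| .
\]
So the left side of \eqref{eq:kappa} is at most $(C\ep+C\ep_1L^{1/2}+o(1))\|f\|$. Since
$\ep_1L^{1/2}=\ep^2$, \eqref{eq:kappa} holds for small $\ep$ and large $R$.

\medskip\noindent\underline{Splitting $M$.}

For a free wave $v$ define
\[
\cJ_\ep v=\bigl\langle\pa_tW[a_1/\ep_1],\,v\bigr\rangle,\qquad
\cJ v=\bigl\langle\pa_tW[-\tfrac12\beta_1(s/2,\omega)],\,v\bigr\rangle .
\]
These are compact operators from the energy space to $\dot H^1$. To see this, note first
that they map into $H^2_{\rm loc}$, because $\Delta v=v_{tt}$ and we may integrate by parts
in $t$. Next, \eqref{eq:FH} writes $r\pa_tW[a]$ as a superposition of pulses on the surfaces
$t=s+cr$, $|c|\leq1$. So, by Proposition \ref{prop:flux}(a) with $\gamma=0$, the part of
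either operator cut off to $r\geq r_0$ has norm $O(1/r_0)$. The same bounds show that $\cJ$
depends continuously on $\beta_1$ in the Schwartz topology. With \eqref{eq:y}, they also
show that $\cJ_\ep\to\cJ$ in norm as $\ep\to0$.

Let $\cT V=rV(x-A)$; this is an isometry from $\dot H^1$ onto $\cH$. Let $\cI_RZ$ be the
free wave which has the same Cauchy data at $t=0$ as $(\zeta_Z/r)(t+T_1,x+A)$. Define
$S_2$ and $S$ by
\begin{equation}\label{eq:split}
S_2Z=\langle\pa_tY_2,\zeta_Z\rangle,\qquad M=I+S+\ep^{-1}\cT\cJ_\ep\cI_R .
\end{equation}
We claim that
\begin{equation}\label{eq:S}
\|S_2\|=O(\ep),\qquad\|S-S_2\|=O(\ep^2).
\end{equation}
By Proposition \ref{prop:mirror} we have to estimate the two parts of $Y_1$ and of $Y_2$.

First let $Y=(1-\eta)y_j$, which is supported in $r\geq R/3$. From \eqref{eq:y},
\[
|y_j^+|\cleq\ep_j\bigl(\delta(t-r)+e^{-|t-r|}\bigr),\qquad
|y_j^-|\cleq\ep_je^{-|t+r-2r_j|},\qquad
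|\nabla'y_j|\leq C_\ep\,r^{-1}e^{-|t-R-|r-R||}.
\]
In Proposition \ref{prop:flux}(b) these three bounds contribute $C\ep_j$,
$C\ep_j(1+|A_j|)^{1/2}$ and $O(R^{-1/2})$. We have $\eta^-=0$, and the term $\eta^+y_j$
contributes $O(R^{-1/2})$. So $\mn{\pa_tY}$ is $O(\ep)$ for $j=2$ and $O(\ep^2)$ for $j=1$.

Next, by \eqref{eq:FH}, $rW_2$ and $r\pa_tW_2$ are superpositions of pulses on the surfaces
$t=2R+s+cr$, $|c|\leq1$, with amplitudes $O(\ep e^{-|s|})$ in $C^1(\Sph)$. On such a
surface $\eta$ is a function of $x$ with $r|\nabla\eta|\cleq1+|s|$, and so is $R\eta_t$.
Proposition \ref{prop:flux}(a) gives $\mn{\pa_t(\eta rW_2)}=O(\ep)$.

Finally let $\rho=|x-A|$. Let $\chi$ be a smooth function of $\rho/R$, equal to $1$ near
$0$ and supported in $\rho\leq R/16$. On $\supp\chi$, $W_1$ is exponentially small if
$|t-T_1|\geq R/8$. At the other times $\eta=1$ there, and $\zeta_Z/r$ is the translate of
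$\cI_RZ$. So, with an error $o(1)$, we may replace $\eta rW_1$ by
\[
L\chi W_1+\frac{(r-L)\chi+(1-\chi)\eta r}{\rho}\;\rho W_1 .
\]
Since $\ep_1L=1/\ep$, the first term contributes $\ep^{-1}\cT\cJ_\ep\cI_R+o(1)$ to $M$. The
function $\rho W_1$ is a superposition of pulses on $t=T_1+s+c\rho$. Since
$|r-L|\leq\rho$, the fraction is bounded, and on these surfaces its gradient is
$O((1+|s|)/\rho)$. So the second term contributes $O(\ep_1)$, by Proposition
\ref{prop:flux}(a) with $x_0=A$. This proves \eqref{eq:S}.

In particular $\|M-I\|_\ess=O(\ep)$. Factor $I+S$ out of $M$ and deform this factor to $I$.
The operators $BB'$ and $B'B$ have the same non-zero eigenvalues, with multiplicity. So $M$
is invertible if $I+\cJ_\ep\cN_{\ep,R}$ is, and then
\begin{equation}\label{eq:sgnM}
\sgn M=\sgn(I+\cJ_\ep\cN_{\ep,R}),\qquad \cN_{\ep,R}=\ep^{-1}\cI_R(I+S)^{-1}\cT .
\end{equation}

We pass to the limit with the following observation.
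\begin{quote}
$(*)$\ \ Suppose the compact operators $\cJ_n$ tend to $\cJ$ in norm, $\cN_n\to\cN$ in the
weak operator topology, and $I+\cJ\cN$ is invertible. Then, for large $n$, $I+\cJ_n\cN_n$
is invertible and has the sign of $I+\cJ\cN$.
\end{quote}
Indeed, write $\cJ=\cJ'\cJ''$ with both factors compact. Then $\cJ''\cN_n\cJ'$ converges in
norm. So the operators $I+\cJ\cN_n$ have uniformly bounded inverses and the right sign, and
we may then replace $\cJ$ by $\cJ_n$.

\medskip\noindent\underline{The limit $R\to\infty$.}

Fix $\ep$, and choose a sequence $R\to\infty$ along which $\cN_{\ep,R}$ has a weak limit
$\cN_\ep$. We pass to further subsequences without comment. Take $V\in C_c^\infty(\R^3)$
with $\|\nabla V\|=1$, and put
\[
Z=\cT V,\qquad Z_R=(I+S)^{-1}Z=Z+O(\ep),\qquad \zeta=\zeta_{Z_R}.
\]
Let $v$ be the free wave $\zeta_Z/r$ obtained with $\gamma=0$. It has compactly supported
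data, so it does not meet the mirrors for $|t|\leq R/2$. Also $v_\out=0$ for $s<0$. Hence
$\zeta/r$ converges weakly to a free wave with outgoing profile $v_\out+O(\ep)$.

Let $f^\pm(t,z,\omega)$ be the weak limits of $\zeta^\pm(R+t,(R+z)\omega)$. The angular
terms in $\cL\zeta=0$ disappear in the limit. So, for $\omega\notin\Omega_1$,
\begin{equation}\label{eq:fpm}
(\pa_t\pm\pa_z)f^\pm=\tfrac12\ep\,\beta_2'\,(f^--f^+).
\end{equation}
For $\omega\in\Omega_1$ the same system holds, with a translate of $\ep^5\beta_1'$ in place
of $\ep\beta_2'$. By Proposition \ref{prop:flux}(c), $f^+=v_\out(t-z,\omega)+O(\ep)$ to the
left of the mirrors. On $t=z$, $f^-$ is the weak limit of
\begin{equation}\label{eq:cone}
\zeta^-|_{t=r}=\tfrac12\pa_rZ_R=-\tfrac12\pa_r(SZ_R)\qquad(\text{off }\supp Z),
\end{equation}
so it is $O(\ep)$. These data determine $f^\pm$ in $t\geq z$. Solving \eqref{eq:fpm} by
iteration on each ray, we obtain, with errors measured in $L^2(dz\,d\omega)$,
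\begin{equation}\label{eq:fsize}
f^-=O(\ep)\ \text{ on each line }t-z=s\geq0,\qquad
f^+=v_\out+O(\ep)\ \text{ on each line }t+z=\tau .
\end{equation}

We now compute the limit of \eqref{eq:cone} to first order. By \eqref{eq:S} and
\eqref{eq:null},
\[
-\tfrac12\pa_r(SZ_R)=\int(Y_2^-\zeta^+-Y_2^+\zeta^-)\,dt+O(\ep^2).
\]
For bounded $r-R$, \eqref{eq:rem} shows that only two parts of $Y_2$ survive in the limit.
One is $y_2$, near $t=R$. The other is $-a_2(t-r-2R,-\omega)$, near $t=3R$.

The second part lives on the rays $\omega\in-\Omega_2$ and pairs only with $\zeta^-$. These
rays meet no mirror. So, by Proposition \ref{prop:flux}(c), the weak limit of $\zeta^-$
there equals the weak limit of \eqref{eq:cone} near $r=2R$, which is $O(\ep)$. Hence the
second part contributes $O(\ep^2)$. For the first part we use \eqref{eq:y} and
\eqref{eq:fsize}, and obtain
\[
f^-(z,z,\omega)=-\frac\ep4\int\beta_2'\bigl(z+\tfrac s2,\omega\bigr)\,v_\out(s,\omega)\,ds
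+O(\ep^2).
\]
Now integrate the equation for $f^-$ along $t+z=\tau$, and apply Proposition
\ref{prop:flux}(c) once more. We find that the weak limit of $(\zeta/r)(t+2R,x)$ is the
free wave with incoming profile
\begin{equation}\label{eq:return}
-\frac\ep4\int\Bigl[\beta_2'\bigl(\tfrac{\tau+s}2,\omega\bigr)
+\beta_2'\bigl(\tfrac{\tau-s}2,\omega\bigr)\Bigr]v_\out(s,\omega)\,ds+O(\ep^2).
\end{equation}

\medskip\noindent\underline{The limit $\ep\to0$.}

Let $v^L(t,x)=v(t+L,x+A)$. Then $v_\out(s,\omega)=v^L_\out(s-L(1-\omega_3),\omega)$. The
translation in the definition of $\cI_R$ replaces $\tau$ by $\tau-L(1-\omega_3)$ in
\eqref{eq:return}. Hence
\begin{equation}\label{eq:Nep}
(\cN_\ep V)_\inc(\tau,\omega)=-\frac14\int\Bigl[\beta_2'\bigl(\tfrac{\tau+s}2,\omega\bigr)
+\beta_2'\bigl(\tfrac{\tau-s}2-L(1-\omega_3),\omega\bigr)\Bigr]v^L_\out(s,\omega)\,ds+O(\ep).
\end{equation}
In particular, the operators $\cN_\ep$ are uniformly bounded.

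The map $(k,\theta)\to\xi=k(\theta-e_3)$ is a bijection from $\R\times\Sph$ to $\R^3$, up to
null sets. We have $d\xi=k^2(1-\theta_3)\,dk\,d\theta$ and $|\xi|^2=2k^2(1-\theta_3)$. So
every $V\in\dot H^1$ is the trace on $t=x_3$ of exactly one free wave
\[
v^\infty=\iint c(k,\theta)\,e^{ik(x\cdot\theta-t)}\,dk\,d\theta,\qquad
v^\infty_\out(s,\omega)=-2\pi\int c(k,\omega)\,e^{-iks}\,dk ,
\]
and its energy is $\|\nabla V\|^2$. The wave $v^L$ has the same energy, and it equals $V$ on
the surface $t=|x+A|-L$, which converges locally to $t=x_3$. So $v^L\to v^\infty$ weakly,
and hence strongly. The second term in \eqref{eq:Nep} is translated to infinity, so it
tends weakly to zero. Therefore $\cN_\ep\to\cN$ weakly, where
\[
\cN V=\frac12\iint m_2(k,\theta)\,c(k,\theta)\,e^{ik(t+x\cdot\theta)}\,dk\,d\theta,\qquad
m_2(k,\theta)=\int\beta_2'(z,\theta)\,e^{-2ikz}\,dz .
\]
With $m_1(k,\theta')=-\int\beta_1''(z,\theta')e^{2ikz}dz$, the definition of $\cJ$ gives
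\begin{equation}\label{eq:JN}
\cJ\cN V=\frac1{16\pi}\iiint m_1(k,\theta')\,m_2(k,\theta)\,c(k,\theta)\,
e^{ik(\theta-\theta')\cdot x}\,d\theta'\,dk\,d\theta .
\end{equation}
By \eqref{eq:sgnM} and two applications of $(*)$, it remains to choose $\Omega_j$ and
$\beta_j$ so that $I+\cJ\cN$ is invertible and has sign $-1$.

\medskip\noindent\underline{The choice of the mirrors.}

We regard \eqref{eq:JN} as an operator on Fourier transforms, in $L^2(|\xi|^2d\xi)$. It
moves mass from $\xi=k(\theta-e_3)$ to the points $k(\theta-\theta')$, and it preserves
positivity if $m_1,m_2\geq0$. In the coordinates $(k,\theta)$, it moves $(k,\theta)$ to
$(\Lambda k,\tilde\theta)$, where
\[
\Lambda=\Lambda(\theta,\tilde\theta)=\frac{\theta\cdot(\tilde\theta-e_3)}{1-\tilde\theta_3},
\qquad \theta'=\theta-\Lambda\,(\tilde\theta-e_3).
\]
Take
\[
\theta^1=(1,0,0),\qquad\theta^2=\bigl(\tfrac12,\tfrac1{\sqrt{18}},\tfrac56\bigr).
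\]
Then $\Lambda(\theta^1,\theta^2)=3$ and $\Lambda(\theta^2,\theta^1)=-1/3$. So there is a path
\[
(1,\theta^1)\ \to\ (3,\theta^2)\ \to\ (-1,\theta^1)
\]
from $\xi^1=\theta^1-e_3$ to $-\xi^1$. Its two steps use the directions
\[
\theta'=\bigl(-\tfrac12,-\tfrac1{\sqrt2},\tfrac12\bigr),\qquad
\theta'=\bigl(\tfrac56,\tfrac1{\sqrt{18}},\tfrac12\bigr).
\]
Let $\Omega_1$ be a small neighborhood of these two points, and $\Omega_2$ a small
neighborhood of $\theta^1,\theta^2$. The four points are distinct, no two are antipodal,
and none is $\pm e_3$.

Choose $m_1\geq0$ in $C_c^\infty((\R\setminus0)\times\Omega_1)$, even in $k$ and positive at
the two points $(k,\theta')$ used by the path. It comes from a real $\beta_1$ which is a
Schwartz function of $z$. Let $\cK$ be the operator \eqref{eq:JN} with $m_2$ the indicator
function of $\{\frac12<|k|<4\}\times\Omega_2$. Then $\cK$ is compact, preserves positivity,
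and commutes with $\xi\to-\xi$.

The end point of a two step path from $\xi^1$ is a submersive function of the two
directions $\theta'$, near the path above. Indeed, the final direction can be prescribed
freely. If it is $\theta^1$ and the intermediate direction is $\theta$, the final frequency
is
\[
\Lambda(\theta^1,\theta)\,\Lambda(\theta,\theta^1)=\frac{\theta_1(\theta_1-\theta_3)}{1-\theta_3}.
\]
The components $\theta_1,\theta_3$ are coordinates near $\theta^2$, and the derivative of
this function in $\theta_1$ is $1$ there. So there are a ball $B$ around $\xi^1$ and a $c>0$
such that
\begin{equation}\label{eq:minor}
\cK^2f\geq c\Bigl(\int_{\pm B}f\Bigr)1_{\mp B},\qquad f\geq0 .
\end{equation}
Put
\[
D_1=\bigcup_{n\geq1}\{\cK^n1_B>0\},\qquad D_2=\bigcup_{n\geq1}\{\cK^{*n}1_B>0\},\qquad
D=D_1\cap D_2 .
\]
By \eqref{eq:minor}, $B\subset D$ and $D=-D$. The space $L^2(D_1)$ is invariant under $\cK$,
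and $L^2(D_2)$ under $\cK^*$, so $1_D\cK^n1_D=(1_D\cK1_D)^n$. If $f,g\geq0$ are non-zero and
supported in $D$, then \eqref{eq:minor} and the definition of $D$ give $(\cK^nf,g)>0$ for
some $n$. Hence $1_D\cK1_D$ is irreducible on $L^2(D)$.

The spectral radius $\kappa$ of a compact, irreducible, positive operator is positive
\cite{dP}, and it is an algebraically simple eigenvalue \cite[Theorem V.5.2]{Sc}. The
operator $\cK1_D$, which is \eqref{eq:JN} with $m_2=1_D$, has the same non-zero eigenvalues.
Multiply $m_1$ by a constant slightly less than $-1/\kappa$. Then $I+\cJ\cN$ is invertible
and has exactly one negative eigenvalue, which is simple.

Finally, approximate $\beta_1$ in the Schwartz topology by real functions in
$C_c^\infty(\R\times\Omega_1)$. The function $1_D$ is even in $k$, vanishes near $k=0$ and
vanishes for $\theta\notin\Omega_2$. So it is a bounded almost everywhere limit of functions
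$m_2$ which come from real $\beta_2\in C_c^\infty(\R\times\Omega_2)$. By $(*)$, the sign is
still $-1$ for close enough approximations. \qed

\section{The Carleman and energy estimates}

In this section $\gamma\in C_c^\infty(\R^3\setminus0)$, $|\gamma|\leq1$ and $q=q_\gamma$.
Let $\operatorname{div}$ be the divergence for the measure $dr\,d\omega$. For any weight
$\mu(t)$ we have
\begin{equation}\label{eq:id}
2\mu^2e^\gamma\zeta_t\,\cL\zeta=\pa_t\bigl(\mu^2e^\gamma|\nabla_{t,x}\zeta|^2\bigr)
-2\operatorname{div}\bigl(\mu^2e^\gamma\zeta_t\nabla\zeta\bigr)
-2\mu\mu'e^\gamma|\nabla_{t,x}\zeta|^2 .
\end{equation}
The boundary term on a surface $t=\varphi(x)$ is
\begin{equation}\label{eq:bdry}
\int\mu^2e^\gamma\Bigl(\bigl|\nabla\bigl(\zeta(\varphi(x),x)\bigr)\bigr|^2
+(1-|\nabla\varphi|^2)\,\zeta_t^2\Bigr)\,dr\,d\omega .
\end{equation}
There is no boundary term on $r=0$, where $\zeta$ vanishes.

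\begin{prop}\label{prop:carl}
Let $\mu(t)=(1+\lambda t)^2e^{\lambda t}$ with $\lambda>0$.
\begin{enumerate}
\item[(a)] If $F$ is supported in $\cC$ and $w=G_q^-F$, then
$\|w\|_\cC+\|\,rw|_{t=r}\|_X\cleq\|\mu F\|_{L^2(\cC)}$. The constant depends on $\lambda$
and $\gamma$.
\item[(b)] If $Z\in\cH$ is compactly supported, $s\geq0$ and $\tilde Z(x)=\zeta_Z(r-s,x)$,
then
\[
\int\mu(r)^2e^\gamma|\nabla\tilde Z|^2dr\,d\omega\leq
\mu(s)^2\int\mu(r)^2e^\gamma|\nabla Z|^2dr\,d\omega .
\]
\end{enumerate}
\end{prop}

\begin{proof}
For (a) we take $F$ smooth and compactly supported; $G_q^-$ is then extended by continuity.
Put $\zeta=rw/\phi$, so that $\cL\zeta=rF/\phi$. Integrate \eqref{eq:id} over $\cC$ and use
$\mu'\geq\lambda\mu$. With the measure $dr\,d\omega$ in space, this gives
\[
\int\mu(r)^2\bigl|\nabla(\zeta|_{t=r})\bigr|^2+\lambda\int_\cC\mu^2|\nabla_{t,x}\zeta|^2
\ \cleq\ \lambda^{-1}\int_\cC\mu^2r^2F^2 .
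\]
On each ball $r\leq t$ we have
$\int|\nabla(\zeta/r)|^2dx\leq\int|\nabla\zeta|^2dr\,d\omega$. The undifferentiated terms
are handled by the inequality $\lambda\|\mu f\|\leq\|\mu f'\|$ on half lines, in $t$ and in
$r$. This proves (a).

For (b), integrate \eqref{eq:id}, for the wave $\zeta_Z(t-s,x)$, over $r\leq t\leq r+s$. The
wave vanishes there for large $t$, and the interior term has the right sign.
\end{proof}

For $b(s,x)\geq0$ define
\[
\{b\}^2=\int\sup_x\Bigl(b(s,x)\int b(s',x)\,ds'\Bigr)\,ds .
\]
The constants in the next proposition do not depend on $\gamma$.

\begin{prop}\label{prop:flux}
\begin{enumerate}
\item[(a)] If $|\nabla\varphi|\leq1$ and $x_0\in\R^3$, then the pulse
$b(x)\delta(t-\varphi(x))$ satisfies
\[
\mn{b(x)\,\delta(t-\varphi(x))}\cleq\sup_x\,\bigl(|b|+|x-x_0|\,|\nabla b|\bigr).
\]
\item[(b)] Suppose $Y$ vanishes near $r=0$ and for $t<r$, is smooth on $\cC$, and decays
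exponentially in $t$. Count the jump of $Y$ as a point mass in $Y^+$. Then
\[
\mn{\pa_tY}\cleq\{|Y^+(s+r,x)|\}+\{|Y^-(s-r,x)|\}+\{|\nabla'Y(s,x)|\}.
\]
\item[(c)] Let $\zeta$ be a wave, $\chi\in C_c^\infty(\R\times\Sph)$ and $t_0\in\R$. Consider
an interval of radii $r\geq r_0$ on which the rays in the support of $\chi$ miss
$\supp\gamma$. On this interval the quantity
\[
\iint\zeta^\pm(t_0+s\pm r,\,r\omega)\,\chi(s,\omega)\,ds\,d\omega
\]
varies by at most $C_\chi\,r_0^{-1/2}E(\zeta)^{1/2}$. For $\zeta^-$, one end of the
characteristics may also be taken on $t=r$.
\end{enumerate}
\end{prop}

Part (c) says that, away from the origin and the mirrors, the weak limits of $\zeta^\pm$
are constant along the radial characteristics.

\begin{proof}
Take $\mu=1$ in \eqref{eq:id}. If $|\nabla\varphi|\leq1$, then \eqref{eq:bdry} is at most
$E(\zeta)$. So $\|\zeta(\varphi(x),x)\|_\cH^2\cleq E(\zeta)$, and (a) follows from Hardy's
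inequality centered at $x_0$.

In particular, $\zeta^-$ and $\nabla'\zeta$ are bounded in $L^2(dr\,d\omega)$ on each cone
$t=s+r$. The same holds for $\zeta^+$ and $\nabla'\zeta$ on each cone $t=s-r$, and for
$\zeta_t$ on each plane $t=s$. Integrating by parts in $t$ we have
\begin{equation}\label{eq:null}
\begin{aligned}
\pa_r\langle\pa_tY,\zeta\rangle&=2\int(Y^+\zeta^--Y^-\zeta^+)\,dt,\\
\nabla'\langle\pa_tY,\zeta\rangle&=\int\bigl((Y^++Y^-)\nabla'\zeta-\zeta_t\nabla'Y\bigr)\,dt .
\end{aligned}
\end{equation}
By the Cauchy--Schwarz inequality,
$\|\int b\,f\,ds\|_{L^2}\leq\{b\}\sup_s\|f(s,\cdot)\|_{L^2}$. Applying this to each term
gives (b).

Off the support of $\gamma$ we have
$(\pa_t\pm\pa_r)\zeta^\pm=\frac12r^{-2}\Delta_\omega\zeta$. Multiply by $\chi$, integrate
along the characteristics, and integrate by parts once in $\omega$. The variation in (c) is
then at most $\iiint r^{-1}|\nabla'\zeta|\,|\nabla_\omega\chi|\,dr\,d\omega\,ds$. The bound
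for $\nabla'\zeta$ on the cones gives (c).
\end{proof}

\section{The forward problems}

\subsection{Proof of Proposition \ref{prop:mirror}}\label{sec:mirror}

\noindent\underline{The one dimensional problem.}

For \eqref{eq:1D}, the functions $f^\pm=\frac12(\pa_t\mp\pa_z)(H(t-z)+y)$ solve
\eqref{eq:fpm} with the coefficient $\ep_j\beta_j'$, and $f^+=\delta(t-z)$, $f^-=0$ for
$t\ll0$. We solve by iteration. For $n\geq1$ the $n$-th term has size $(C\ep_j)^n$ and is
supported in $t\geq z$, $|t-|z||\leq Cn$. The first of these terms gives the main term in
\eqref{eq:y}. On $t\geq z$, the derivatives in $t$ and $\omega$ solve systems with the same
left side and smooth characteristic data, so they obey the same bounds.

Hence $y$ tends exponentially to a constant $c(\omega)$ behind the two fronts. The
quantity $\int e^{\ep_j\beta_j}\pa_t(H+y)\,dz$ is conserved. It equals $1$ initially and
tends to $1+2c$. So $c=0$, and \eqref{eq:y} follows.

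\medskip\noindent\underline{The error of the approximate solution.}

For $f(t,\omega)$ define
\[
\|f\|_{(k)}=R^{1/2}\sum_{n\in\mathbb Z}\|f\|_{L^2((nR,(n+1)R);\,H^k(\Sph))}\ \geq\
\|f\|_{L^1_tH^k(\Sph)} .
\]
Let $f=\cL(H(t-r)+Y_1+Y_2)$ on $r>0$. We claim that
\begin{equation}\label{eq:res}
\int_0^\infty\|f(\cdot,r,\cdot)\|_{(5)}\,dr=O(R^{-1/2}).
\end{equation}
Since $\Omega_1$ and $\Omega_2$ are disjoint, \eqref{eq:1D} shows that $f$ is the sum over
$j$ of
\[
-(1-\eta)\,r^{-2}\bigl(\Delta_\omega+\nabla_\omega\gamma\cdot\nabla_\omega\bigr)y_j
\ -\ \eta\,\nabla\gamma\cdot\nabla(rW_j)
\ +\ \eta_t\,\bigl(2\pa_t+2\pa_r+\gamma_r\bigr)(rW_j-y_j).
\]
The first term is $O(r^{-2}e^{-|t-R-|r-R||})$ and is supported in $r\geq R/3$, so it
satisfies \eqref{eq:res}. For the others, note that $W_j=W[\tilde a_j]$ with
$\tilde a_j(s,\omega)=a_j(s-2r_j(\omega),\omega)$. So
\[
rW_j=\tilde a_j(t+r,\omega)-\tilde a_j(t-r,-\omega)+\cR_j ,
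\]
where $\cR_j$ satisfies \eqref{eq:rem} with $t-2R$ in place of $t$.

The incoming term equals $y_j$ to the left of mirror $j$. Elsewhere on $\supp\eta$, the
contributions of this term and of $y_j$ are exponentially small in $R$. The outgoing term
is annihilated by $\pa_t+\pa_r$. It also vanishes on $\supp\gamma$, because $-\Omega_j$
misses $\Omega_1\cup\Omega_2$. We are left with $\eta\nabla\gamma\cdot\nabla\cR_j$ and
$\eta_t(2\pa_t+2\pa_r+\gamma_r)\cR_j$. The first is supported in a bounded range of $r-R$,
and the second in $r\geq R/3$, $R/2\leq t-r\leq R$. Now \eqref{eq:res} follows from
\eqref{eq:rem} and $\eta_t=O(1/R)$.

\medskip\noindent\underline{The correction.}

Let $G=rG_0^+r^{-1}$ be the retarded inverse of $\cL$ for $\gamma=0$, and let
$\cA=\nabla\gamma\cdot\nabla G$. Suppose $g$ vanishes for $t\ll0$ and solves
\begin{equation}\label{eq:g}
g=\cA(g-f).
\end{equation}
Then $\cL G(g-f)=-f$. By uniqueness for \eqref{eq:U}, $\psi_0=\pa_tG(g-f)$.

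If $F$ is a spherical harmonic of degree $l$ in $\omega$, and
$d=(r^2+r'^2-2rr'c)^{1/2}$, then the Kirchhoff and Funk--Hecke formulas give
\begin{align}
GF&=\frac12\int_0^\infty\!\!\int_{-1}^1P_l(c)\,F(t-d,r'\omega)\,\frac{rr'}{d}\,dc\,dr',
\label{eq:G0}\\
\pa_tGF&=\frac12\int_0^\infty\Bigl(\Bigl[P_l(c)\,F(t-d,r'\omega)\Bigr]_{c=-1}^{c=1}
-\int_{-1}^1P_l'(c)\,F(t-d,r'\omega)\,dc\Bigr)dr'.\label{eq:G1}
\end{align}
The formula for $\pa_rGF$ is \eqref{eq:G1} with an extra factor $-\pa_rd$ in each term, and
$|\pa_rd|\leq1$. So $\pa_tGF$ is a superposition of pulses on the surfaces $t=t'+d$.
Proposition \ref{prop:flux}(a) and a summation over $l$ give, for general $F$,
\begin{equation}\label{eq:GF}
\mn{\pa_tGF}\cleq\iint\|F(t,r\,\cdot)\|_{H^4(\Sph)}\,dt\,dr .
\end{equation}
Since $d-r\to-r'c$ as $r\to\infty$, the right side also bounds the $L^1_sL^\infty_\omega$
norm of the limit of $(\pa_tGF)(r+s,r\omega)$.

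By \eqref{eq:res} and \eqref{eq:GF}, it is enough to solve \eqref{eq:g} with $g$ supported
over $\supp\gamma$ and
\begin{equation}\label{eq:gnorm}
R^{1/2}\sum_n\|g\|_{L^2((nR,(n+1)R)\times\R_r;\,H^4(\Sph))}=O(R^{-1/2}).
\end{equation}
By \eqref{eq:G0} and \eqref{eq:G1}, $\nabla GF$ is an average of time translates of $F$,
with total mass $O(1+l)$. So \eqref{eq:res} shows that $\cA f$ satisfies \eqref{eq:gnorm}.
We prove below that, on $L^2(\R\times\supp\gamma)$,
\begin{equation}\label{eq:A}
\|\cA\|=O(\ep).
\end{equation}
By Huygens' principle, $\cA$ delays functions supported over $\supp\gamma$ by at most $3R$.
So \eqref{eq:A} also holds for the sum over $n$ of the $L^2$ norms. The rotations commute
with $G$, and the angular derivatives of $\gamma$ again have the form \eqref{eq:gamma}, with
profiles depending on $\ep$ but not on $R$. So the commutators of $\cA$ with the rotations
are bounded independently of $R$. If we give the angular derivatives small weights
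depending on $\ep$, then $\cA$ is a contraction for the norm in \eqref{eq:gnorm}. The
Neumann series solves \eqref{eq:g} and proves the proposition.

\medskip\noindent\underline{Proof of \eqref{eq:A}.}

For large $R$, mirror $j$ lies in the layer
\[
\Sigma_j=\bigl\{\omega\in\Omega_j,\ \bigl||x-A_j/2|-T_j/2\bigr|\leq C\bigr\},
\]
with $C$ independent of $\ep$. Let $n_j=\nabla|x-A_j/2|$. On $\Sigma_j$ we have
$|\nabla\gamma-\ep_j\beta_j'n_j|\leq C\ep_j/R$. Let $G_k$ be the operator with kernel
$e^{ik|x-x'|}/4\pi|x-x'|$. By Plancherel's theorem, it is enough to bound the following
operators on $L^2$, uniformly in $k>0$ and in large $R$:
\begin{enumerate}
\item[(i)] $R^{-1}G_k$ and $R^{-1}\nabla G_k$ on $\Sigma_1\cup\Sigma_2$;
\item[(ii)] $\nabla G_k$ from one layer to the other;
\item[(iii)] $n_j\cdot\nabla G_k$ on $\Sigma_j$.
\end{enumerate}
In (i), the first bound follows from Schur's test. The second follows from the energy
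inequality on time intervals of length $3R$ and Huygens' principle.

For (ii), fix a sphere centered at $A_j/2$ in each layer, and parametrize these spheres by
unit vectors $\theta,\theta'$. We get an oscillatory integral operator with parameter $kR$
and amplitude $O(1+kR)$. Its phase converges smoothly to $|\theta-\theta'|$ as
$R\to\infty$. The mixed Hessian of $|\theta-\theta'|$ is non-degenerate for
$\theta\neq\theta'$. For such phases, in two variables, H\"ormander's theorem \cite{Ho2}
gains a factor $(1+kR)^{-1}$ in the $L^2$ norm. This proves (ii).

For (iii), use polar coordinates about $A_j/2$, so that $r$ and $r'$ range over an interval
of bounded length near $R$. On harmonics of degree $l$, with $\nu=l+\frac12$, the kernel of
$G_k$ with respect to $dr'$ is
\[
\frac{i\pi}2\,(r'^3/r)^{1/2}\,J_\nu(k\min(r,r'))\,H^{(1)}_\nu(k\max(r,r')).
\]
Put $b(z)=(|z^2-\nu^2|+\nu^{4/3})^{1/4}$. There is a positive non-decreasing function
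$e_\nu(z)$ such that, uniformly in $\nu$ and $z>0$,
\[
b\,|J_\nu|+zb^{-1}|J_\nu'|\cleq e_\nu,\qquad
b\,|H_\nu^{(1)}|+zb^{-1}|H_\nu^{(1)\prime}|\cleq1/e_\nu .
\]
For large $\nu$ this follows from Olver's uniform Airy approximations
\cite[Chapter 11]{Ol}. For the remaining $\nu$ it holds with $e_\nu=\min(1,z^\nu)$. Hence
the $r$ derivative of the kernel is $O(1+b(kr)/b(kr'))$. On our interval, $b(kr)^4$ is
comparable to a constant multiple of $|r-\nu/k|+c$ for some $c>0$. So
$\int b(kr)^2dr\int b(kr')^{-2}dr'$ is uniformly bounded. This bounds the Hilbert--Schmidt
norm for every $l$ and proves (iii). \qed

\subsection{Proof of Proposition \ref{prop:out}}

Since $q$ is real, compactly supported and subcritical, $-\Delta+q$ has no resonance in
$\operatorname{Im}k\geq0$. So, for data supported in a fixed ball, the solutions of
$(\Box+q)v=0$ decay exponentially in $H^1$ of that ball, and their time derivatives decay
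exponentially in $L^2$ \cite[Chapter 3]{DZ}. By compactness, the rate is uniform in
$\sigma$; we take $c_0$ to be less than a quarter of it. For $F$ supported in $\cC$ we claim
\begin{equation}\label{eq:fwd}
\|G_q^+F\|_\out\cleq\sup_x\,(1+|x|)\int\frac{\|\mu(t+|x'|)F(t,x')\|_{L^2_t}}{|x-x'|}\,dx' .
\end{equation}
For $q=0$ this follows from Kirchhoff's formula and Minkowski's inequality, because
$|x-x'|-|x|\leq|x'|$. In general we use
\[
G_q^+=G_0^+-G_0^+qG_0^++G_0^+(qG_q^+q)G_0^+ ,
\]
and note that $qG_q^+q$ is bounded on $\mu^{-1}L^2$, by the local decay.

Now take $F=w\,\pa_rQ$. On $\cC$ we have $\mu(t+r)\leq4e^{\lambda r}\mu(t)$. Further,
\[
e^{\lambda r}|\pa_rQ|\cleq\frac{f}{1+r}\quad\text{with}\quad\|f\|_{L^2(\R^3)}\leq\|Q\|_X,
\qquad\frac{1+|x|}{(1+|x'|)\,|x-x'|}\leq\frac1{|x-x'|}+\frac1{|x'|}.
\]
The function $x\to\|\mu(r+s)w(r+s,x)\|_{L^2(s>0)}$ has $H^1$ norm $\cleq\|w\|_\cC$. So (a)
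follows from \eqref{eq:fwd} and the inequalities of Cauchy--Schwarz and Hardy.

For (b), write $U^s=U_1-G_q^+(qU_1)$ with $U_1=-G_0^+(qU_0)$. For $s\geq0$,
\[
U_1(r+s,x)=-\frac1{16\pi^2r}\int_{s/2}^{r+s/2}\!\!\int_0^{2\pi}q(x')\,d\vartheta\,d|x'| .
\]
Here $x'$ ranges over the ellipsoid $|x'|+|x-x'|=r+s$, and $\vartheta$ is the angle about
the axis through $x$. So $U_1$ is $O((1+r)^{-1})$ and vanishes for large $s$. Also, $rU_1$
is continuous in $x$, and it converges uniformly as $r\to\infty$, when the ellipsoids tend
to paraboloids.

By \eqref{eq:fwd}, $\|U^s\|_\out$ is finite. By the local decay,
$\sup_t|U^s|\in L^2_{\rm loc}$, so $U^s=U_1-G_0^+(qU^s)$ is bounded. The continuity and the
convergence of $rG_0^+(qU^s)$ follow from Kirchhoff's formula and the continuity of
translations in $L^2$. Since $U_0$ is radial and homogeneous, the same argument applies,
inductively, to $\Gamma^iU^s$. Finally, we may repeat it with $2c_0$ in place of $\lambda$.
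Sobolev's inequality on $\Sph$ then gives the bound for $\psi_\infty$. \qed

\end{document}
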